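# Universal blowup for Euler–Arnold equations of fractional order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preston and Washabaugh proved that every nonconstant solution of the $\dot H^{1/2}$ Euler–Arnold equation on the circle blows up, and conjectured the same for $\dot H^r$ with $r<3/2$. We prove this for all $0<r\le1$, in a stronger form: for homogeneous and inhomogeneous metrics alike, every solution whose momentum changes sign blows up within an explicit time. For $1<r<3/2$ we prove blowup for every mean-zero momentum with two sign changes. Hence the $H^r$ metric on $\mathrm{Diff}(S^1)$ is geodesically complete if and only if $r\ge3/2$. On $\mathbb R^n$ we show that the exact condition is $r\ge n/2+1$.

## 1. Introduction

We identify functions on $S^1=\mathbb R/2\pi\mathbb Z$ with periodic functions on $\mathbb R$. We write $\langle f\rangle$ for the mean of $f$ and $\hat f_k=\langle fe^{-ikx}\rangle$. Let $A$ be a Fourier multiplier with even symbol $a(k)$, where $a(0)\ge0$ and $a(k)>0$ for $k\ne0$. Geodesics of the right-invariant metric $E=\langle uAu\rangle$ satisfy

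$$m_t+um_x+2u_xm=0,\qquad m=Au. \tag{1}$$

The $\dot H^r$ metric has $a(k)=|k|^{2r}$, and the $H^r$ metric has $a(k)=(1+k^2)^r$.

We call $u$ a *solution* if $u,u_x,m$ are continuous in $(t,x)$ and $m_t+(um)_x+u_xm=0$ in distributions. For the Sobolev metrics this includes all solutions in $C_tH^s$ with $s>\max(3/2,\,2r+1/2)$. For $r\ge1/2$, smooth data have unique local smooth solutions, modulo rotations in the homogeneous case [9]. *Blowup* means that the solution cannot be continued for all positive time. Our blowup theorems bound the lifespan of any solution and do not use the local theory.

### Previous results

- **All data.** Every nonconstant $\dot H^r$ solution blows up when $r=0$ (Burgers), $r=1$ (Hunter–Saxton [12, 18]) or $r=1/2$. The last case is Theorem 1 of Preston and Washabaugh [17], which builds on [3, 8]. They conjectured the same for all $r<3/2$.
- **Sign changes.** For the periodic Camassa–Holm equation, McKean [15] proved that blowup occurs exactly when $m$ changes sign; see also [14]. Preston [16] proved the same for $Au=\langle u\rangle-u_{xx}$. Both metrics have order $r=1$.
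- **Completeness.** The $H^r$ metric is geodesically complete for $r>3/2$ on the circle [10] and for $r>n/2+1$ on $\mathbb R^n$ [1]. On the circle, Bauer, Kolev and Preston [4] proved completeness at $r=3/2$, extending Theorem 2 of [17]. They conjectured incompleteness at every lower order.
- **Fractional orders.** Bauer, Habermann, Preston and Valletta [2], extending [5, 6], recently obtained radial blowup on $\mathbb R^n$ for $(-\Delta)^r$ with $1\le r<n/2+1$. They list $0<r<1$ as open. They also record that for $(1-\Delta)^r$ blowup is known only at certain integer orders [5, 13].

### New results

Consider symbols of the form

$$\frac1{a(k)}=\int_{[0,\infty)}\frac{d\sigma(\lambda)}{k^2+\lambda^2}\qquad(k\ne0), \tag{2}$$

where $\sigma$ is a positive measure. This class contains $(\kappa^2+k^2)^r$ for all $\kappa\ge0$ and $0<r\le1$. For $r=1$, $\sigma$ is a point mass, and for $r<1$,

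$$(\kappa^2+k^2)^{-r}=\frac{\sin\pi r}{\pi}\int_0^\infty\frac{\tau^{-r}\,d\tau}{k^2+\kappa^2+\tau}.$$

Put

$$c(\lambda)=\frac{\pi\lambda}{e^{2\pi\lambda}-1},\qquad c(0)=\frac12,\qquad c_A=\int c(\lambda)\,d\sigma(\lambda)\in(0,\infty).$$

The symmetry $u\mapsto-u(t,-x)$ lets us assume that $m_0=m(0,\cdot)$ has $\langle m_0\rangle\ge0$.

**Theorem 1.** *Assume (2). Every solution whose initial momentum takes both signs blows up. More precisely, let $\langle m_0\rangle\ge0$ and set*

$$W(t,x)=\sup_{y\le x}\int_y^x\bigl(-m(t,z)\bigr)\,dz,\qquad \Phi(t)=\langle W(t,\cdot)\rangle .$$

*Then $\Phi(0)>0$, and a solution on $[0,T)$ must have $T\le 1/(c_A\Phi(0))$.*

For $\dot H^r$ the momentum has mean zero, so it changes sign unless $u$ is constant. In this case the lifespan is bounded by the energy alone.

**Theorem 2.** *Let $a(k)=|k|^{2r}$ with $0<r\le1$. Every nonconstant solution blows up in both time directions. Its interval of existence has length at most*

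$$\frac{\pi}{\sqrt{2(3-2r)\,c_r\,E}},\qquad\text{where}\quad c_r=\frac{2\sin(\pi r)\,\Gamma(3-2r)\,\zeta(3-2r)}{(2\pi)^{3-2r}}\ \ (r<1),\quad c_1=\frac12 .$$

Thus geodesics have uniformly bounded length. At $r=1/2$ the bound is $\sqrt3\,\pi$, which makes Theorem 1 of [17] quantitative. The bound is optimal at $r=1$, and no such bound exists for $r>1$ (see the end of §3).

**Theorem 3.** *Let $a(k)=(\kappa^2+k^2)^r$ with $\kappa\ge0$ and $1<r<3/2$. Let $u$ be a smooth solution with $m_0\not\equiv0$ and $\langle m_0\rangle=0$. Suppose that $m_0\ge0$ on an arc and $m_0\le0$ on the complementary arc. Then $u$ blows up.*

No symmetry or size condition is needed. Applying Theorems 1 and 3 to $u_0=\sin x$, and using [4, 10] for $r\ge3/2$, settles the conjecture of [4] for the Sobolev metrics.

**Corollary.** *For the $H^r$ metric with $r>0$, all smooth data on $S^1$ have global smooth solutions if and only if $r\ge3/2$.*

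On $\mathbb R^n$, equation (1) becomes the EPDiff equation

$$\Omega_t+U\cdot\nabla\Omega+(\nabla U)^T\Omega+(\operatorname{div}U)\,\Omega=0,\qquad \Omega=(\kappa^2-\Delta)^rU, \tag{3}$$

with energy $E=\int\Omega\cdot U\,dx$.

**Theorem 4.** *Let $n\ge1$.*

*(a) Let $\kappa\ge0$ and $0<r<n/2+1$. Let $\Omega_0\in C_c^\infty$ be a nonzero radial field with $x\cdot\Omega_0\le0$. A smooth radial solution on $[0,T)$, as defined in §5, must have*

$$T\le\frac{\bigl|\int x\cdot\Omega_0\,dx\bigr|}{(n/2+1-r)\,E}.$$

*(b) Let $\kappa=1$ and $r=n/2+1$. Then every solution with $U_0\in H^\infty$ is global.*

*Together with [1], this shows that the $H^r$ metric on $\mathbb R^n$, $r\ge1/2$, is geodesically complete if and only if $r\ge n/2+1$.*

**What remains open.** We do not prove the conjecture of [17] for $1<r<3/2$ and general momenta with more than two sign changes.

**Sources of the ideas.** The function $W$ is the construction in F. Riesz's rising sun lemma. Theorem 3 uses the classical invariant $\int\sqrt{|m|}$. Theorem 4 uses a virial argument in the spirit of Glassey [11] and the logarithmic inequality of Brezis and Gallouet [7].

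## 2. Conservation laws

Let $\eta$ be the flow of $u$, lifted to $\mathbb R$, with $\eta(0,x)=x$. It is $C^1$, and $\partial_t\eta_x=(u_x\circ\eta)\eta_x$.

Test the equation against the $C^1$ functions $\psi$ defined by $\psi(t,\eta(t,x))=\chi_1(t)\chi_2(x)$. This shows that $(m\circ\eta)\eta_x$ has time derivative $-(u_x\circ\eta)(m\circ\eta)\eta_x$. Hence

$$m(t,\eta(t,x))\,\eta_x(t,x)^2=m_0(x). \tag{4}$$

So the sign of $m$ is transported, and $\int_{\eta(t,I)}\sqrt{|m|}\,dx$ is constant for every interval $I$.

The mean $\langle m\rangle$ is constant because $\langle u_xm\rangle=0$ by Parseval. The energy is also constant. Indeed $m\in C^1_tH^{-1}$ and $u\in C_tH^1$, and

$$E(t)-E(s)=\bigl\langle(m(t)-m(s))(u(t)+u(s))\bigr\rangle .$$

Therefore $E'=2\langle m_tu\rangle=2\langle umu_x-u_xmu\rangle=0$.

## 3. Proof of Theorems 1 and 2

Assume $\langle m\rangle\ge0$. The supremum defining $W$ is then attained in $[x-2\pi,x]$, so $W$ and $\Phi$ are continuous.

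Fix a time $t_0$ and suppress it from the notation. Put

$$M(x)=\int_0^xm,\qquad M^*(x)=\sup_{y\le x}M(y).$$

Then $W=M^*-M$ is nonnegative, periodic and Lipschitz. Since $M^*$ is nondecreasing,

$$m\ge-W'\quad\text{a.e.} \tag{5}$$

If $y\le x$ and $M(y)=M^*(x)$, then $W(y)=0$. So $W$ has a zero, and the components $(\alpha,\beta)$ of $\{W>0\}$ are bounded. We call them *lakes*. On a lake $M^*$ is constant, so $m=-W'$ there, and $W(\alpha)=W(\beta)=0$. Sums over lakes run over one period starting at a zero of $W$.

Define

$$\phi(x)=\min\{h\ge0:\ W(x+h)=0\}.$$

Thus $\phi(x)=\beta-x$ on a lake $(\alpha,\beta)$, and $\phi=0$ off the lakes. The function $\phi$ is periodic and $x+\phi(x)$ is nondecreasing. Writing $\{h\}=h-2\pi\lfloor h/2\pi\rfloor$, we get

$$\phi(x+h)-\phi(x)\ge-\{h\}\qquad(h\ge0). \tag{6}$$

Finally define a bounded linear functional on $L^2(S^1)$ by

$$Q(f)=\bigl\langle f\,(W-\phi W')\bigr\rangle .$$

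Integration by parts on each lake gives

$$Q(f)=\langle f'\phi W\rangle\quad(f\in C^1),\qquad\qquad \langle-m\,\phi W\rangle=\langle\phi WW'\rangle=\tfrac12\langle W^2\rangle. \tag{7}$$

**Lemma 5.** *The lower right Dini derivative of $\Phi$ satisfies $D_+\Phi(t_0)\ge Q(u_x)$.*

*Proof.* Restart the flow at $t_0$. For $x$ in a lake $(\alpha,\beta)$, (4) gives

$$W(t,\eta(t,x))\ge-\int_{\eta(t,\alpha)}^{\eta(t,x)}m(t,z)\,dz=\int_\alpha^x\frac{W'(y)}{\eta_x(t,y)}\,dy .$$

For all other $x$ we use $W(t,\eta(t,x))\ge0$. Multiplying by $\eta_x(t,x)$ and integrating,

$$2\pi\Phi(t)\ge\sum_{(\alpha,\beta)}\int_\alpha^\beta\!\!\int_\alpha^xW'(y)\,\frac{\eta_x(t,x)}{\eta_x(t,y)}\,dy\,dx,$$

with equality at $t=t_0$. Uniformly in $x$ and $y$, the quotient equals

$$1+(t-t_0)\bigl(u_x(x)-u_x(y)\bigr)+o(t-t_0).$$

By Fubini, the right side therefore has derivative

$$\sum_{(\alpha,\beta)}\int_\alpha^\beta u_x(x)\bigl(W(x)-(\beta-x)W'(x)\bigr)\,dx=2\pi Q(u_x)$$

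at $t_0$. ∎

By (2), $u_x$ is a superposition of Camassa–Holm velocity gradients, all generated by the same $m$. For $\lambda\ge0$, let $f_\lambda$ be the mean-zero function with Fourier coefficients $ik\hat m_k/(k^2+\lambda^2)$ for $k\neq0$. Each of them increases $\Phi$.

**Lemma 6.** *For every $\lambda\ge0$,*

$$Q(f_\lambda)\ge c(\lambda)\,\Phi^2+\sum_{k\ne0}b_\lambda(k)\,|\hat W_k|^2,\qquad b_\lambda(k)=\frac{k^2(k^2+3\lambda^2)}{2(k^2+\lambda^2)^2}.$$

*Proof.* Since $f_\lambda\to f_0$ in $L^2$ as $\lambda\to0$, it suffices to treat $\lambda>0$. Put

$$\nu(x)=\tfrac\lambda2e^{-\lambda|x|},\qquad \mu(h)=-\nu'(h)=\tfrac{\lambda^2}2e^{-\lambda h}\quad(h>0).$$

Then $f_\lambda'=\nu*m-m$, with convolution on $\mathbb R$. In particular $f_\lambda\in C^1$. By (5),

$$(\nu*m)(x)\ge-(\nu'*W)(x)=\int_0^\infty\mu(h)\bigl(W(x-h)-W(x+h)\bigr)\,dh .$$

Multiply by $\phi W\ge0$, take the mean, and translate the first term by $h$. With (7) this gives

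$$Q(f_\lambda)\ge\tfrac12\langle W^2\rangle+\int_0^\infty\mu(h)\,\Bigl\langle\bigl(\phi(\cdot+h)-\phi\bigr)\,W\,W(\cdot+h)\Bigr\rangle\,dh .$$

Now use (6) and $W\ge0$, together with

$$\int_0^\infty h\mu(h)\,dh=\tfrac12,\qquad \langle W\,W(\cdot+h)\rangle=\sum_k|\hat W_k|^2\cos kh .$$

We obtain

$$Q(f_\lambda)\ge\sum_{k\in\mathbb Z}|\hat W_k|^2\int_0^\infty\mu(h)\bigl(h-\{h\}\cos kh\bigr)\,dh .$$

The last integral is the sum of

$$\int_0^\infty\mu(h)\,h\,(1-\cos kh)\,dh=\frac12-\frac{\lambda^2(\lambda^2-k^2)}{2(\lambda^2+k^2)^2}=b_\lambda(k)$$

and

$$\int_0^\infty\mu(h)\,(h-\{h\})\cos kh\,dh=2\pi\sum_{j\ge1}\int_{2\pi j}^\infty\mu(h)\cos kh\,dh=c(\lambda)\,\frac{\lambda^2}{\lambda^2+k^2}.$$

The second quantity is positive. Keeping it only for $k=0$, where $\hat W_0=\Phi$, proves the lemma. ∎

**Proof of Theorem 1.** Let $G=W-\phi W'$, a bounded function. By (2),

$$\sum_{k\ne0}\int\frac{|k\hat m_k|\,|\hat G_k|}{k^2+\lambda^2}\,d\sigma(\lambda)=\sum_{k\ne0}|k\hat u_k|\,|\hat G_k|<\infty .$$

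So Parseval and Fubini give $Q(u_x)=\int Q(f_\lambda)\,d\sigma(\lambda)$. By Lemmas 5 and 6, at every time,

$$D_+\Phi\ge c_A\Phi^2+\sum_{k\ne0}|\hat W_k|^2\int b_\lambda(k)\,d\sigma(\lambda)\ \ge\ c_A\Phi^2 . \tag{8}$$

We have $\Phi(0)>0$ because $W(0,x)>0$ wherever $m_0(x)<0$.

A continuous function with nonnegative lower right Dini derivative is nondecreasing. Apply this first to $\Phi$ and then to $-1/\Phi-c_At$. For all $t<T$ it gives

$$0<\frac1{\Phi(t)}\le\frac1{\Phi(0)}-c_At .$$

Hence $T\le1/(c_A\Phi(0))$. ∎

**Proof of Theorem 2.** Here $d\sigma=\frac{2\sin\pi r}{\pi}\lambda^{1-2r}\,d\lambda$ for $r<1$, and $\sigma=\delta_0$ for $r=1$. The formula $\int_0^\infty x^{s-1}(e^x-1)^{-1}dx=\Gamma(s)\zeta(s)$ gives $c_A=c_r$.

We have $b_\lambda(k)=\frac12\partial_k\frac{k^3}{k^2+\lambda^2}$, and (2) holds for all real $k\ne0$. Therefore

$$\int b_\lambda(k)\,d\sigma(\lambda)=\tfrac{3-2r}2\,|k|^{2-2r}.$$

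Since $\langle m\rangle=0$, we have $W=\max M-M$. So $|\hat W_k|=|k|^{2r-1}|\hat u_k|$ for $k\ne0$, and (8) becomes

$$D_+\Phi\ge c_r\Phi^2+\gamma,\qquad\gamma=\tfrac{3-2r}2\,E>0 .$$

The function $\arctan\bigl(\sqrt{c_r/\gamma}\,\Phi\bigr)$ takes values in $(0,\pi/2)$ and increases at rate at least $\sqrt{c_r\gamma}$. The interval of existence therefore has length at most $\pi/(2\sqrt{c_r\gamma})$. ∎

**Sharpness.** For $r=1$ the bound is $\pi/\sqrt E$. The explicit solution [12] is

$$\sqrt{\eta_x}=\cos(t\sqrt E/2)+E^{-1/2}u_0'\sin(t\sqrt E/2).$$

Its lifespan tends to $\pi/\sqrt E$ as $\|u_0'\|_\infty/\sqrt E\to1$, so the bound is optimal.

If $u$ is an $\dot H^r$ solution and $N\in\mathbb N$, then $N^{-r}u(N^{1-r}t,Nx)$ is a solution with the same energy that lives $N^{r-1}$ times as long. So for $r>1$ the energy does not bound the lifespan.

## 4. Proof of Theorem 3

We show that conservation of energy prevents the positive arc from collapsing at its right end, while the flow compresses that end exponentially.

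### 4.1 The kernel

Let

$$g(x)=\frac1\pi\sum_{k\ge1}\frac{k\sin kx}{a(k)}.$$

Since $r>1$, the series converges absolutely. So $g$ is continuous, odd and periodic, and $u_x(y)=\int_0^{2\pi}g(x-y)m(x)\,dx$. Because $\langle m\rangle=0$,

$$u_x(y)-u_x(z)=\int_0^{2\pi}m\,\varphi_{y,z}\,dx,\qquad \varphi_{y,z}(x)=g(x-y)+g(z-x)-g(z-y). \tag{9}$$

**Lemma 7.** *(i) If $y<z<y+2\pi$, then $\varphi_{y,z}$ vanishes at $y$ and $z$, is positive on $(y,z)$, and is negative on $(z,y+2\pi)$.*

*(ii) The function $g$ is $C^1$ away from $2\pi\mathbb Z$, and $g'(x)\to+\infty$ as $x\to0$.*

*Proof.* Let

$$\vartheta_\tau(x)=\frac1{2\pi}\sum_ke^{-k^2\tau+ikx}=\sum_j\frac{e^{-(x+2\pi j)^2/4\tau}}{\sqrt{4\pi\tau}},\qquad \rho(\tau)=\frac{\tau^{r-1}e^{-\kappa^2\tau}}{\Gamma(r)}.$$

Since $1/a(k)=\int_0^\infty\rho(\tau)e^{-k^2\tau}d\tau$ for $k\ne0$, we have $g=-\int_0^\infty\rho(\tau)\,\vartheta_\tau'\,d\tau$.

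(i) Jacobi's triple product gives $\vartheta_\tau(x)=F_\tau(1+\cos x)$, where

$$F_\tau(X)=C_\tau\prod_{j\ge1}\bigl((1-\epsilon_j)^2+2\epsilon_jX\bigr),\qquad \epsilon_j=e^{-(2j-1)\tau},\quad C_\tau>0 .$$

This is an entire function with positive Taylor coefficients. Hence

$$-\frac{\vartheta_\tau'(x)}x=\frac{\sin x}{x}\,F_\tau'(1+\cos x)$$

is positive and strictly decreasing on $(0,\pi)$. The same is then true of $g(x)/x$.

It follows that

$$g(s_1)+g(s_2)+g(s_3)>0\qquad\text{whenever } s_i>0,\ \ s_1+s_2+s_3=2\pi .$$

This is clear if all $s_i\le\pi$. If $s_3>\pi$, then $-g(s_3)=g(s_1+s_2)<g(s_1)+g(s_2)$.

For $x\in(y,z)$, apply this to $(x-y,\ z-x,\ 2\pi+y-z)$. For $x\in(z,y+2\pi)$, apply it to $(z-y,\ x-z,\ 2\pi+y-x)$.

(ii) Away from $2\pi\mathbb Z$ we may differentiate under the integral. Choose $\tau_0>0$ so that $\rho'(\tau)\ge c\tau^{r-2}$ on $(0,\tau_0)$ for some $c>0$. The range $\tau\ge\tau_0$ contributes a bounded function to $g'$. On $(0,\tau_0)$ use $\vartheta_\tau''=\partial_\tau\vartheta_\tau$ and integrate by parts:

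$$g'(x)=\int_0^{\tau_0}\rho'(\tau)\,\vartheta_\tau(x)\,d\tau+O(1).$$

As $x\to0$ this tends to $+\infty$ by Fatou's lemma, since $\int_0^{\tau_0}\tau^{r-5/2}d\tau=\infty$. ∎

### 4.2 The arcs cannot collapse

Let $u$ be defined on $[0,T)$. Let $m_0\ge0$ on $[p_0,q_0]$ and $m_0\le0$ on $[q_0,p_0+2\pi]$. By decreasing $q_0$ if necessary, we may assume that $m_0$ does not vanish identically on any interval $[q_0-s,q_0]$ with $s>0$.

Put $p(t)=\eta(t,p_0)$ and $q(t)=\eta(t,q_0)$. Let $d(x)$ be the distance from $x$ to $\{p,q\}+2\pi\mathbb Z$. In this section $M$ denotes the mean-zero primitive of $m$. By (4), $M$ is nondecreasing on $[p,q]$ and nonincreasing on $[q,p+2\pi]$. All constants below are independent of $t$.

We have $|\hat M_k|=a(k)|\hat u_k|/|k|$. By Cauchy–Schwarz, the average of $M$ over any interval of length $s\le\pi$ is at most, in absolute value,

$$\sqrt E\,\Bigl(\sum_{k\ne0}\frac{a(k)}{k^2}\min\Bigl(1,\frac4{k^2s^2}\Bigr)\Bigr)^{1/2}\le Cs^{1/2-r}.$$

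Here we used $r<3/2$. By monotonicity, $M(x)$ lies between its averages over $[x-d(x),x]$ and $[x,x+d(x)]$. Thus

$$|M(x)|\le C\,d(x)^{1/2-r}. \tag{10}$$

The set $\{d\ge s\}\subset S^1$ consists of at most two arcs, and $M$ is monotone on each. So $\int_{\{d\ge s\}}|m|\le Cs^{1/2-r}$. Cauchy–Schwarz then gives $\int_{\{s\le d\le2s\}}\sqrt{|m|}\le Cs^{(3-2r)/4}$. Summing dyadically,

$$\int_{\{d\le s\}}\sqrt{|m|}\,dx\le Cs^{(3-2r)/4}. \tag{11}$$

The integrals of $\sqrt{|m|}$ over $[p,q]$ and over $[q,p+2\pi]$ are positive constants. By (11) and Cauchy–Schwarz, there are $d_0,\mu_0>0$ such that both arcs have length greater than $2d_0$ and

$$\int_{p+d_0}^{q-d_0}m\ge\mu_0,\qquad\int_{q+d_0}^{p+2\pi-d_0}|m|\ge\mu_0 . \tag{12}$$

### 4.3 The two ends of the positive arc

**Lemma 8.** *There are $h\in(0,d_0)$ and $c_0>0$, independent of $t$, with the following property. Suppose*

$$z\in[q-h,q],\qquad y\in[p,q],\qquad\min\Bigl(y-p,\ \int_p^ym\Bigr)\le h .$$

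*Then $y\le q-d_0$ and $u_x(y)-u_x(z)\ge c_0$.*

*Proof.* Take $h\le\frac12\min(d_0,\mu_0)$. Then (12) gives $y\le q-d_0$, and so

$$d_0/2\le z-y\le2\pi-2d_0 .$$

Write $\varphi=\varphi_{y,z}$, and note that $\varphi'(x)=g'(x-y)-g'(z-x)$. By Lemma 7 and compactness, there are $c_1>0$ and $d_1\in(0,d_0/8)$, depending only on $g$ and $d_0$, such that:

- $\varphi\le-c_1$ on $[z+d_0,\ y+2\pi-d_0]$;
- $\varphi$ is increasing on $[y-2d_1,y]$ and decreasing on $[z,z+2d_1]$.

By (10), there is a constant $B$ with $|M|\le B$ on $\{d\ge d_1\}$. We also require $h\le d_1$.

For all but countably many levels $v\in(M(p),M(q))$ there are unique points $\alpha(v)\in(p,q)$ and $\beta(v)\in(q,p+2\pi)$ at which $M=v$. Changing variables on the two arcs turns (9) into

$$u_x(y)-u_x(z)=\int_{M(p)}^{M(q)}\bigl[\varphi(\alpha(v))-\varphi(\beta(v))\bigr]\,dv . \tag{13}$$

We always have $\varphi(\beta)\le0$. By (12), $\varphi(\beta)\le-c_1$ on a set of levels that has measure at least $\mu_0$ and lies in $[-B,B]$.

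Let $X=\emptyset$ if $y-p\le h$, and let $X=\{v:\alpha(v)<y\}$ otherwise. In both cases $|X|\le h$. For $v\notin X$ we have $\alpha\in[y-h,z+h]$. Hence $\varphi(\alpha)\ge-\varepsilon(h)$ for these $v$, where $\varepsilon$ is twice the modulus of continuity of $g$.

We claim that the integrand in (13) is nonnegative if $v\notin X$ and $|v|>B$. For such $v$, monotonicity of $M$ leaves two alternatives: either $\alpha$ and $\beta$ are both within $d_1$ of $q$, or $\alpha$ and $\beta-2\pi$ are both within $d_1$ of $p$.

- If $\alpha\in[y,z]$, then $\varphi(\alpha)\ge0\ge\varphi(\beta)$.
- If $\alpha>z$, the first alternative holds. Then $z<\alpha<\beta\le z+2d_1$, so $\varphi(\alpha)\ge\varphi(\beta)$.
- If $\alpha<y$, then $y\le p+h$ and the second alternative holds. Then $y-2d_1\le\beta-2\pi<\alpha<y$, so again $\varphi(\alpha)\ge\varphi(\beta)$.

This proves the claim. Discarding these levels from (13) leaves

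$$u_x(y)-u_x(z)\ge c_1\mu_0-2B\varepsilon(h)-3h\|g\|_\infty .$$

For small $h$ this is at least $c_0=c_1\mu_0/2$. ∎

### 4.4 Conclusion

Choose $\ell_0\in(0,d_0)$ with $\ell_0\int_{p_0}^{p_0+\ell_0}m_0<h^2$, and put $s_0=h\ell_0/(2\pi)$. Define

$$s(t)=q(t)-\eta(t,q_0-s_0),\qquad \ell(t)=\frac{\ell_0}{s_0}\,e^{c_0t}s(t),\qquad w(t)=\int_{p}^{p+\ell}m\,dx .$$

Let $[0,t_1)\subset[0,T)$ be the maximal interval on which $\ell<q-p$ and $\ell w<h^2$. On this interval $\ell<2\pi$, so

$$s(t)\le he^{-c_0t}. \tag{14}$$

By the mean value theorem, $s'/s=u_x(z)$ for some $z\in[q-s,q]\subset[q-h,q]$. Since $\min(\ell,w)<h$, Lemma 8 applies to every $y\in[p,p+\ell]$. It gives $\ell\le q-p-d_0$ and

$$u_x(y)\ge\frac{s'}s+c_0=\frac{\ell'}\ell\qquad(p\le y\le p+\ell).$$

In particular $u(p+\ell)-u(p)\ge\ell'$. By (1), and since $m\ge0$ on $[p,p+\ell]$,

$$w'=-\int_p^{p+\ell}u_xm\,dx-m(p+\ell)\bigl[u(p+\ell)-u(p)-\ell'\bigr]\le-\frac{\ell'}{\ell}\,w .$$

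So $\ell w$ is nonincreasing. Both inequalities defining $t_1$ thus hold with a fixed margin on $[0,t_1)$, and therefore $t_1=T$.

Now (4), (11) and (14) give, for all $t<T$,

$$0<\int_{q_0-s_0}^{q_0}\sqrt{m_0}\,dx=\int_{q-s}^{q}\sqrt m\,dx\le C\bigl(he^{-c_0t}\bigr)^{(3-2r)/4}.$$

Hence $T<\infty$. ∎

## 5. Proof of Theorem 4

We use the following local theory from [1]. Let $\kappa=1$, $r\ge1/2$, and fix a large $N$. The geodesic spray is smooth on the group of $H^N$ diffeomorphisms, and for $H^\infty$ data the maximal existence time does not depend on $N$. By the time scaling of geodesics, each $U_0\in H^\infty$ therefore has a unique smooth solution, with lifespan at least $c/\|U_0\|_{H^N}$.

Write $a(\xi)=(\kappa^2+|\xi|^2)^r$ and use the unitary Fourier transform.

**Part (a).** By a *smooth radial solution* we mean a smooth field $\Omega=\omega(t,|x|)\,x/|x|$ that is supported in a fixed ball on each compact time interval and satisfies (3) with

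$$U(x)=(2\pi)^{-n/2}\int i\sin(x\cdot\xi)\,\frac{\hat\Omega(\xi)}{a(\xi)}\,d\xi .$$

The integral converges even when $\kappa=0$, because $\hat\Omega=O(|\xi|)$ and $r<n/2+1$. In that case $U$ is smooth and has finite energy, but need not lie in $L^2$.

For $\kappa=1$ and $r\ge1/2$, the solution from [1] with momentum $\Omega_0$ is of this kind. It is radial by uniqueness, and the support of $\Omega$ is transported by the bounded field $U$.

With $\varrho=|x|$ and $U=v(t,\varrho)\,x/\varrho$, equation (3) reads

$$\omega_t+v\omega_\varrho+\Bigl(2v_\varrho+\frac{n-1}{\varrho}\,v\Bigr)\omega=0 .$$

So $\omega\le0$ persists, and $V(t)=\int x\cdot\Omega\,dx\le0$.

For any smooth field $Z$, integration by parts in (3) gives

$$\int\Omega_t\cdot Z\,dx=\int\Omega\cdot(U\cdot\nabla Z-Z\cdot\nabla U)\,dx .$$

Taking $Z=U$ shows that $E=\int|\hat\Omega|^2/a\,d\xi$ is constant. Taking $Z=x$ gives

$$V'=E-\int\Omega\cdot(x\cdot\nabla U)\,dx .$$

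The field $-\sum_j\partial_j(x_j\Omega)$ is odd and has Fourier transform $\xi\cdot\nabla\hat\Omega$. Hence

$$\int\Omega\cdot(x\cdot\nabla U)\,dx=\frac12\int\frac{\xi\cdot\nabla|\hat\Omega|^2}{a}\,d\xi=\int\Bigl(\frac{r|\xi|^2}{\kappa^2+|\xi|^2}-\frac n2\Bigr)\frac{|\hat\Omega|^2}{a}\,d\xi\le\Bigl(r-\frac n2\Bigr)E .$$

The boundary term on $|\xi|=\epsilon$ is $O(\epsilon^{n+2-2r})$ and vanishes in the limit.

Thus $V'\ge(n/2+1-r)E>0$ while $V\le0$. This gives the stated bound on $T$.

**Part (b).** Now $2r=n+2$, and $E$ is again conserved. Let $Y=e+\|\Omega\|_{L^2}$. Pairing (3) with $\Omega$ gives $Y'\le C\|\nabla U\|_\infty Y$.

Split the Fourier integral at $|\xi|=Y$ and apply Cauchy–Schwarz to each part:

$$\|\nabla U\|_\infty\le C\int\frac{|\xi|\,|\hat\Omega|}{a}\,d\xi\le C\sqrt{E\log Y}+C\,Y^{-r}\|\Omega\|_{L^2}\le C_E\sqrt{\log Y}.$$

Hence $\sqrt{\log Y}\le C(1+t)$, and $\|\Omega\|_{L^2}$ is bounded on bounded time intervals.

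For integers $j\ge1$, differentiating (3) and integrating the transport term by parts gives

$$\frac d{dt}\|\Omega\|_{H^j}\le C_j\|U\|_{C^{j+1}}\|\Omega\|_{H^j}\le C_j'\|\Omega\|_{H^{j-1}}\|\Omega\|_{H^j}.$$

The second inequality is the Sobolev embedding $H^{j+1+n}\subset C^{j+1}$, since $\|U\|_{H^{j+1+n}}=\|\Omega\|_{H^{j-1}}$.

By induction and Grönwall's inequality, every Sobolev norm of $U$ is bounded on bounded time intervals. The local theory then continues the solution for all time. ∎
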